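\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\nc}{NC}
\DeclareMathOperator{\ii}{I}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}

\title{A short proof of the domination bounds\\ for noncover complexes of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noncover complex of a hypergraph consists of the vertex sets that miss at least one edge.
Kim and Kim bounded the top dimension of its homology, and also its Leray number, in terms of three domination numbers.
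We give one short proof of all six bounds.
A nonzero homology group lets us select a family of edges greedily, and each bound follows by counting the vertices in their union.
The same count bounds the Leray number for edges of any size.
\end{abstract}

\section{Introduction}
Let $V$ be a finite set.
A {\em hypergraph} $\HH$ on $V$ is a family of non-empty subsets of $V$, its {\em edges}.
A vertex that lies in no edge is {\em isolated}.
A set of vertices is a {\em cover} if it intersects every edge, and it is {\em independent} if it contains no edge.
The independent sets form the {\em independence complex} $\ii(\HH)$, and the sets that are not covers form the {\em noncover complex} $\nc(\HH)$.
Thus the subcomplex of $\nc(\HH)$ induced on a set $U \subset V$ is
\begin{equation}\label{union}
\nc(\HH)[U] = \bigcup_{e \in \HH} 2^{U \setminus e}.
\end{equation}

The purpose of this note is to simplify the proofs of the two main theorems of Kim and Kim~\cite{KK21} on the homology of these complexes.

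\subsection{Homology and Leray numbers}
We write $\tilde{H}_i$ for reduced homology with coefficients in $\mathbb{Z}_2$, although the choice of coefficients plays no role.
The void complex $\emptyset$ has no homology, and the complex $\{\emptyset\}$ has homology only in dimension $-1$.
The {\em Leray number} $L(K)$ of a complex $K$ on $V$ is the least $d$ such that $\tilde{H}_i(K[W]) = 0$ whenever $W \subset V$ and $i \geq d$.

\subsection{Three domination numbers}
Following \cite{KK21}, we say that $S \subset V$ {\em dominates} a vertex $v$ if $e \setminus \{v\} \subset S$ for some edge $e$ containing $v$.
It dominates a set if it dominates each of its elements.
Let $\gamma(\HH;B)$ be the least size of a set dominating $B$.
An independent set is {\em strongly independent} if no edge contains two of its elements.
The parameters of interest are the following.
\begin{itemize}
\item The {\em strong total domination number} $\tilde{\gamma}(\HH)$ is $\gamma(\HH;V)$.
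\item The {\em strong independence domination number} $\gamma_{si}(\HH)$ is the maximum of $\gamma(\HH;B)$ over all strongly independent sets $B$.
\item The {\em edgewise-domination number} $\gamma_E(\HH)$ is the least number of edges whose union dominates $V$.
\end{itemize}
All three are infinite if $\HH$ has an isolated vertex.

For graphs, lower bounds on the connectivity of the independence complex in terms of these numbers come from \cite{AH00, Chud, ACK02, Mes01, Mes03}.
Aharoni and Berger~\cite{AB06} extended the total domination bound to arbitrary complexes, and Dao and Schweig~\cite{DS15} proved an edgewise bound for hypergraphs with a weaker notion of domination.

\subsection{Main results}
We reprove the next two results, which are Theorems 1.4 and 1.6 of \cite{KK21}.

\begin{theorem}[Kim and Kim]\label{homology}
Let $\HH$ be any hypergraph on $V$, and let $g$ be the largest of $\lceil \tilde{\gamma}(\HH)/2 \rceil$, $\gamma_{si}(\HH)$ and $\gamma_E(\HH)$.
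Then $\tilde{H}_i(\nc(\HH)) = 0$ whenever $i \geq |V| - g - 1$.
\end{theorem}

By Alexander duality (see \cite{BT09}), this is equivalent to $\tilde{H}_j(\ii(\HH)) = 0$ for all $j \leq g-2$.

\begin{theorem}[Kim and Kim]\label{leray}
A hypergraph $\HH$ on $V$ without isolated vertices satisfies
\begin{enumerate}[(a)]
\item $L(\nc(\HH)) \leq |V| - \lceil \tilde{\gamma}(\HH)/2 \rceil - 1$, if all edges have size at most $3$;
\item $L(\nc(\HH)) \leq |V| - \gamma_{si}(\HH) - 1$, if all edges have size at most $2$;
\item $L(\nc(\HH)) \leq |V| - \gamma_E(\HH) - 1$.
\end{enumerate}
\end{theorem}

In \cite{KK21}, Theorem~\ref{homology} is proved by an induction that deletes or annihilates an edge.
One has to estimate how each domination number changes under these operations, and to treat loops, non-minimal edges and isolated vertices separately.
Each part of Theorem~\ref{leray} then takes a further induction.
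Later, Taylan~\cite{Tay24} used a similar recursion to prove homotopical bounds for total and edgewise domination.
Santhanam, Shukla and Singh~\cite{SSS22} obtained part (b) from a stronger theorem on collapsibility, extending \cite{CKP20}.

We derive both theorems from the following statement.

\begin{theorem}\label{main}
Let $\HH$ be a hypergraph on $V$ without isolated vertices, and let $\emptyset \neq W \subset V$.
Let $r$ be a positive integer such that each vertex outside $W$ lies in some edge of size at most $r+1$.
If $\tilde{H}_i(\nc(\HH)[W]) \neq 0$ and $k = |V| - i - 2$, then
\[\tilde{\gamma}(\HH) \leq \max\{2,r\}\,k, \qquad \gamma_{si}(\HH) \leq rk, \qquad \gamma_E(\HH) \leq k.\]
\end{theorem}

The proof, in Section~\ref{sec:proof}, keeps the topology apart from the domination.
The topological step is a single use of the Mayer--Vietoris sequence, in a lemma that does not mention domination.
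It applies to the same decomposition as in \cite[Section 2.2]{KK21}, which goes back to Meshulam's argument for graphs~\cite{Mes03}.
After that we work only in $\HH$ itself, so no domination number of a modified hypergraph is needed.
We select $t$ edges whose union $S$ satisfies $|S| - t \leq k$, and the three parameters arise from three ways of bounding $|S| - t$ from below.
Theorems~\ref{homology} and~\ref{leray} are read off in Section~\ref{sec:consequences}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
In this section $\HH$ is a fixed hypergraph on $V$ without isolated vertices, and every subfamily $\GG \subset \HH$ is regarded as a hypergraph on $V$.

\subsection{Removing the vertices of an edge}
For a non-empty set $U \subset V$, let $\ell(U)$ be the largest integer $m$ such that
\[\tilde{H}_{m-2}(\nc(\GG)[U]) \neq 0 \quad \text{for some } \GG \subset \HH.\]
Put $\ell(U) = 0$ if there is no such $m$, or if $U = \emptyset$.
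A complex on $n \geq 1$ vertices can have homology only in dimensions $-1, \ldots, n-2$, so $0 \leq \ell(U) \leq |U|$.

\begin{lemma}\label{step}
Every $v \in U \subset V$ lies in an edge $e$ with $\ell(U) \leq \ell(U \setminus e) + 1$.
\end{lemma}
\begin{proof}
If $\ell(U) \leq 1$, any edge containing $v$ will do.
Otherwise let $i = \ell(U) - 2 \geq 0$, and choose an inclusion-minimal $\GG \subset \HH$ such that $X = \nc(\GG)[U]$ has $\tilde{H}_i(X) \neq 0$.
Some edge $e \in \GG$ contains $v$, for otherwise $X$ would be void or a cone with apex $v$.

Let $K = \nc(\GG \setminus \{e\})[U]$.
By \eqref{union},
\[X = K \cup 2^{U \setminus e} \quad \text{and} \quad K \cap 2^{U \setminus e} = \nc(\GG \setminus \{e\})[U \setminus e].\]
The minimality of $\GG$ gives $\tilde{H}_i(K) = 0$.
As $i \geq 0$, the complex $X$ must then have a non-empty face outside $K$, so $U \setminus e \neq \emptyset$.
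The Mayer--Vietoris sequence
\[0 = \tilde{H}_i(K) \oplus \tilde{H}_i(2^{U \setminus e}) \to \tilde{H}_i(X) \to \tilde{H}_{i-1}(\nc(\GG \setminus \{e\})[U \setminus e])\]
shows that the group on the right is nonzero.
Hence $\ell(U \setminus e) \geq i+1 = \ell(U) - 1$.
\end{proof}

\subsection{Selecting edges greedily}
We apply Lemma~\ref{step} to undominated vertices for as long as there are any.

\begin{lemma}\label{greedy}
Let $A \subset W \subset V$.
For some $t \geq 0$ there are $t$ edges whose union $S$ dominates $A \cup S$ and satisfies
\begin{equation}\label{invariants}
|S| \geq 2t, \qquad |S \cap A| \geq t, \qquad \ell(W) \leq \ell(W \setminus S) + t.
\end{equation}
\end{lemma}
\begin{proof}
The empty family satisfies \eqref{invariants}.
Take a largest family of edges that does.
Being a union of edges, $S$ dominates itself.
Suppose that it fails to dominate some $v \in A$.
Then $v \in W \setminus S$, and Lemma~\ref{step} gives an edge $e \ni v$ with $\ell(W \setminus S) \leq \ell(W \setminus (S \cup e)) + 1$.
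Since $v$ is not dominated, $e$ has a second vertex outside $S$.
Thus adding $e$ to the family preserves \eqref{invariants}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{greedy} to a set $A \subset W$, to be specified below, and let $R = V \setminus (W \cup S)$.
We have $i + 2 \leq \ell(W) \leq |W \setminus S| + t$.
Since $V$ is partitioned into $S$, $W \setminus S$ and $R$, this reads
\begin{equation}\label{count}
(|S| - t) + |R| \leq k.
\end{equation}
By \eqref{invariants}, the number $|S| - t$ is at least each of $t$, $|S|/2$ and $|S \setminus A|$.

For each $x \in R$ fix an edge $f_x \ni x$ of size at most $r+1$.
The set $D = \bigcup_{x \in R} (f_x \setminus \{x\})$ dominates $R$, and $|D| \leq r|R|$.

First take $A = W$, so that $S$ dominates $V \setminus R$.
Then $V$ is dominated by $S \cup D$, and hence also by the union of our $t$ edges and the edges $f_x$.
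By \eqref{count},
\[\tilde{\gamma}(\HH) \leq |S| + r|R| \leq \max\{2,r\}\,k \quad \text{and} \quad \gamma_E(\HH) \leq t + |R| \leq k.\]

Now let $B$ be strongly independent and take $A = B \cap W$.
Then $S$ dominates $B \setminus R \subset A \cup S$.
So does $S \setminus A$, because an edge through a vertex of $B$ contains no other vertex of $B$.
Therefore $(S \setminus A) \cup D$ dominates $B$, and \eqref{count} gives
\[\gamma(\HH;B) \leq |S \setminus A| + r|R| \leq rk. \qedhere\]
\end{proof}

\section{Homology and Leray numbers of noncover complexes}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{homology}]
Suppose $\tilde{H}_i(\nc(\HH)) \neq 0$.
Then $\nc(\HH)$ is neither void nor a cone, so $V \neq \emptyset$ and $\HH$ has no isolated vertices.
Theorem~\ref{main} with $W = V$ and $r = 1$ gives $g \leq |V| - i - 2$, that is, $i < |V| - g - 1$.
\end{proof}

For Leray numbers we let $W$ vary.

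\begin{corollary}\label{general}
Let $r$ be a positive integer, and suppose that each vertex of $V$ lies in some edge of $\HH$ of size at most $r+1$.
Then
\[L(\nc(\HH)) \leq |V| - \max\left\{\left\lceil \frac{\tilde{\gamma}(\HH)}{\max\{2,r\}} \right\rceil, \left\lceil \frac{\gamma_{si}(\HH)}{r} \right\rceil, \gamma_E(\HH)\right\} - 1.\]
\end{corollary}
\begin{proof}
Call the right-hand side $d$.
By Theorem~\ref{main}, $\tilde{H}_i(\nc(\HH)[W]) = 0$ for all $i \geq d$ and all non-empty $W \subset V$.
The set $W = \emptyset$ matters only if $\HH \neq \emptyset$ and $d \leq -1$, and this cannot happen.
Indeed, if $\HH \neq \emptyset$, then a minimal cover $C$ is non-empty, and $\nc(\HH)[C]$ is the boundary of the simplex on $C$.
It has homology in dimension $|C| - 2$, so $d > |C| - 2 \geq -1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leray}]
In Corollary~\ref{general}, take $r = 2$ for (a), $r = 1$ for (b), and any $r \geq |V|$ for (c).
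\end{proof}

Kim and Kim showed that the size restrictions in (a) and (b) cannot simply be dropped \cite[Section 4]{KK21}.
By Corollary~\ref{general}, it is enough that each vertex lie in one small edge.
For larger edges the corollary is still sharp.

\begin{example}
Let $r \geq 2$ and $n \geq 1$.
Take $n$ disjoint edges of size $r+1$, mark one vertex in each, and add the edge $\{u\}$ for every unmarked vertex $u$.
The marked vertices form a strongly independent set, and a set dominates them exactly when it contains all $nr$ unmarked vertices.
Thus $\tilde{\gamma}(\HH) = \gamma_{si}(\HH) = nr$ and $\gamma_E(\HH) = n$, and all three terms of the maximum equal $n$.
The unmarked vertices form a minimal cover, so $L(\nc(\HH)) \geq nr - 1 = |V| - n - 1$.
\end{example}

\section{Concluding remarks}
Several ingredients of Section~\ref{sec:proof} have earlier counterparts.
Choosing an edge through a vertex of the independent set to be dominated is an idea from \cite{Mes03} and \cite[Lemma 2.1]{KK21}.
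Spending one edge on each leftover vertex, as we do with $R$, occurs in \cite{DS15} and \cite[Section 4]{KK21}.

Lemma~\ref{step} can also be viewed through the nerve of the simplices in \eqref{union}.
Subfamilies of $\HH$ correspond to induced subcomplexes of the nerve, and replacing $U$ by $U \setminus e$ corresponds to taking the link of $e$.
In these terms the lemma is the standard link--deletion argument.
Its analogue for collapsibility is due to Tancer~\cite{Tan11}, and Lew~\cite{Lew19} used that analogue to prove a general form of a bound of Matou\v{s}ek and Tancer~\cite{MT09}.
What shortens the proof here is that $\ell$ takes a maximum over all subfamilies.
The lemma then concerns vertex sets alone, and it can be iterated at vertices of our choice while $\HH$ stays fixed.

\begin{thebibliography}{99}

\bibitem{AB06}
R.~Aharoni and E.~Berger,
The intersection of a matroid and a simplicial complex,
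{\em Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{ACK02}
R.~Aharoni, M.~Chudnovsky and A.~Kotlov,
Triangulated spheres and colored cliques,
{\em Discrete Comput. Geom.} 28 (2002), 223--229.

\bibitem{AH00}
R.~Aharoni and P.~Haxell,
Hall's theorem for hypergraphs,
{\em J. Graph Theory} 35 (2000), 83--88.

\bibitem{BT09}
A.~Bj\"orner and M.~Tancer,
Combinatorial Alexander duality --- a short and elementary proof,
{\em Discrete Comput. Geom.} 42 (2009), 586--593.

\bibitem{CKP20}
I.~Choi, J.~Kim and B.~Park,
Collapsibility of non-cover complexes of graphs,
{\em Electron. J. Combin.} 27(1) (2020), P1.20.

\bibitem{Chud}
M.~Chudnovsky,
{\em Systems of disjoint representatives},
M.Sc. thesis, Technion, 2000.

\bibitem{DS15}
H.~Dao and J.~Schweig,
Bounding the projective dimension of a squarefree monomial ideal via domination in clutters,
{\em Proc. Amer. Math. Soc.} 143 (2015), 555--565.

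\bibitem{KK21}
J.~Kim and M.~Kim,
Domination numbers and noncover complexes of hypergraphs,
{\em J. Combin. Theory Ser. A} 180 (2021), 105408; arXiv:2101.01850.

\bibitem{Lew19}
A.~Lew,
Collapsibility of simplicial complexes of hypergraphs,
{\em Electron. J. Combin.} 26(4) (2019), P4.10.

\bibitem{MT09}
J.~Matou\v{s}ek and M.~Tancer,
Dimension gaps between representability and collapsibility,
{\em Discrete Comput. Geom.} 42 (2009), 631--639.

\bibitem{Mes01}
R.~Meshulam,
The clique complex and hypergraph matching,
{\em Combinatorica} 21 (2001), 89--94.

\bibitem{Mes03}
R.~Meshulam,
Domination numbers and homology,
{\em J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{SSS22}
R.~Santhanam, S.~Shukla and A.~Singh,
Bounds for the collapsibility number of a simplicial complex and non-cover complexes of hypergraphs,
arXiv:2211.10607.

\bibitem{Tan11}
M.~Tancer,
Strong $d$-collapsibility,
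{\em Contrib. Discrete Math.} 6 (2011), 32--35.

\bibitem{Tay24}
D.~Taylan,
Bounds on the connectivity of the independence complexes of hypergraphs,
arXiv:2411.10365.

\end{thebibliography}

\end{document}
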